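\documentclass[twocolumn,prb,amsmath,amssymb,floatfix]{revtex4-1}
\usepackage{amsthm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\begin{document}

\title{Full replica symmetry breaking and overlap gaps in spin glasses with reflection symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Sherrington--Kirkpatrick model with the Ising spin replaced by an arbitrary diagonal operator with reflection symmetry. We prove that full replica symmetry breaking appears at every continuous glass transition and is present at all sufficiently low temperatures. We then show that the symmetry does not force the hierarchy of overlaps to be connected. For every $k$ there is an operator, with eigenvalues arbitrarily close to $\pm1$, whose Parisi measure has at least $k$ gaps on an open interval of temperatures.
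\end{abstract}

\maketitle

\section{Introduction}

Mean-field spin glasses are often sorted by their symmetry. Pair interactions with reflection symmetry are associated with the continuous Parisi solution\cite{Parisi} of the Sherrington--Kirkpatrick (SK) model.\cite{SK} Jumps of the order parameter function are associated with Potts and multispin models. A natural test of this rule is the Hamiltonian
\begin{equation}\label{H}
H=-\sum_{i<j}J_{ij}U_iU_j .
\end{equation}
The $J_{ij}$ are independent centered Gaussians of variance $1/N$, and $U$ is a diagonal operator whose odd powers are traceless. The order parameter is the Parisi measure $\mu$, with distribution function $x(q)$. We speak of full replica symmetry breaking (FRSB) if $\supp\mu$ contains an interval. A gap is a bounded component of the complement of $\supp\mu$, that is, a jump of $q(x)$.

Schelkacheva, Tareyeva and Chtchelkatchev\cite{STC,Full} argued, by a replica expansion near the transition, that every such $U$ has FRSB with $q(x)\simeq cx$ as soon as the symmetric solution becomes unstable. They asked whether all models of this class behave like the SK model.

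The rigorous descriptions of the support known to us concern Ising spins. Zhou\cite{Zhou} proved that the SK support is an interval just below the transition. Lopatto proved this throughout the glass phase, also in a field,\cite{Lop} and Chen\cite{Chen} treated zero temperature. Gaps have been obtained from multispin interactions: by Zhou\cite{Zhou2} for the pure $p$-spin model, and in arbitrary number by Aronow and Lopatto\cite{AL} for mixtures of high degree. For general $U$, Panchenko\cite{Pan} proved the Parisi formula. He also observed a discontinuous instability of the spin-one model when the self-overlap is constrained to a small value.

We prove two results for the unconstrained model (\ref{H}). Theorem~\ref{t1} establishes FRSB for every $U$, both at a continuous transition and at all sufficiently low temperatures, and gives the slope $c$. Theorem~\ref{t2} answers the question of Ref.~\onlinecite{STC} in the negative: the support can have any number of gaps, even if $U$ is arbitrarily close to the Ising spin. Lopatto's theorem therefore does not extend to any neighborhood of the Ising spin.

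\section{Generalized SK model: FRSB}

\subsection{The Parisi solution}

Let $\pi$ be the distribution of the eigenvalues $\sigma$ of $U$. We allow any symmetric probability measure $\pi\ne\delta_0$ with bounded support. Operators correspond to finite support and rational weights. By Theorem~2 of Ref.~\onlinecite{Pan}, the limit of $N^{-1}\E\ln Z$, with normalized trace, is $\sup_D\Phi(D)$, where
\begin{equation}\label{Par}
\Phi(D)=\inf_{\mu,\lambda}\Big[u(-\tau,0)-\lambda D-\frac{\beta^2}{2}\int_0^D\! q\,x(q)\,dq\Big].
\end{equation}
Here the self-overlap $D$ lies between the extreme values of $\sigma^2$, $\mu$ is a probability measure on $[0,D]$, and $\tau=\beta^2D$. We use the time $t=\beta^2(q-D)\in[-\tau,0]$, write $\alpha(t)=x(q)$, and view $\mu$ as a measure in either variable. The function $u$ solves
\begin{equation}\label{PDE}
u_t+\tfrac12(u_{xx}+\alpha u_x^2)=0,\qquad u(0,x)=\varphi(x),
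\end{equation}
with $\varphi(x)=\ln\int e^{\sigma x+\lambda\sigma^2}d\pi$. The local field and the spin are generated by
\begin{equation}\label{X}
dX=\alpha u_x\,dt+dW,\qquad \sigma\sim e^{\sigma X_0+\lambda\sigma^2-\varphi(X_0)}\pi,
\end{equation}
where $W$ is a Brownian motion and $X_{-\tau}=W_{-\tau}=0$. We use the standard regularity theory of these equations.\cite{AC1,AC2,JT} In particular, the $x$-derivatives of $u$ are bounded and depend continuously on $\varphi$ and on $\alpha\in L^1$.

Along $X$ put $M=u_x$, $C=u_{xx}>0$, $C'=u_{xxx}$ and $C''=u_{xxxx}$. Then $M_t$ is the conditional mean of $\sigma$ given the path up to time $t$. Define
\begin{gather*}
V(t)=\E(\sigma-M_t)^2,\qquad F(t)=\int_t^0(\beta^2V(r)+r)\,dr,\\
G=\E C^2,\qquad P=\E C'^2,\qquad Q=\E C^3,\\
A=\E\big[C''^2-12\alpha CC'^2+6\alpha^2C^4\big].
\end{gather*}
It\^o's formula gives $dM=C\,dW$, $dC=-\alpha C^2dt+C'dW$ and $dC'=-3\alpha CC'dt+C''dW$. With a dot for $d/dt$, it follows that
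\begin{gather}
\dot V=-G,\qquad \dot G=P-2\alpha Q,\qquad \dot P-2\alpha\dot Q=A,\label{id}\\
\E C_t=V(0)+\int_t^0\alpha G\,dr.\label{EC}
\end{gather}
The first identities also hold conditionally, and give $C_t\le\Var(\sigma\,|\,X_t)$.

Call $(D,\mu)$ a \emph{stationary pair} if, with $\lambda=0$, we have $\E\sigma^2=D$ and $F$ attains its maximum at every point of $\supp\mu$.

\begin{lemma}\label{l1}
If $D$ maximizes $\Phi$, the minimizing $\mu$ in (\ref{Par}) is unique and $(D,\mu)$ is a stationary pair.
\end{lemma}

\begin{proof}
We use the control argument of Ref.~\onlinecite{AC1}. Take any joint law of $W$ and $\sigma$. Let $\tilde M_t$ be the conditional mean of $\sigma$ at time $t$, and $\tilde\pi$ its law given $W$. It\^o's formula along $W+\int\alpha\tilde M\,dt$ and the Gibbs inequality give
\[
u(-\tau,0)\ge\E\Big[\sigma W_0+\lambda\sigma^2-\ln\frac{d\tilde\pi}{d\pi}\Big]+\frac12\int\alpha\,\E\tilde M^2dt,
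\]
with equality only for the law (\ref{X}). The right side is affine in $(\alpha,\lambda)$. Hence $u(-\tau,0)$ is convex, with derivatives $\frac12\E M_t^2$ and $\E\sigma^2$.

Suppose that $\sigma^2$ is not constant; otherwise $\lambda$ drops out and $D$ is fixed. The convexity is strict, since the law (\ref{X}) determines $\lambda$ and $\int\alpha M\,dt$, and hence $\alpha$. For $D$ inside its range there is thus a unique minimizer, continuous in $D$. Its first-order conditions say that $\E\sigma^2=D$ and that $F$ is maximal on $\supp\mu$. Since $\dot F(0)<0$, the support stays below $D$.

For $D'$ near $D$, the trial point $(\mu,\lambda-\beta^2(D'-D)/2)$ gives
\[
\Phi(D')\le\Phi(D)-\lambda(D'-D)+\beta^2(D'-D)^2/4 .
\]
Exchanging $D$ and $D'$ shows that $\Phi'=-\lambda$. The condition $\E\sigma^2=D$ forces $\lambda\to-\infty$ at the lower end of the range and $\lambda\to+\infty$ at the upper end. There is no upward jump of $\Phi$ at the ends, because apart from $-\lambda D$ the functional, minimized over $\mu$, is Lipschitz in $D$ uniformly in $\lambda$. So the maximum is interior, and $\lambda=0$ there.
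\end{proof}

From now on $\lambda=0$. Our results hold for every stationary pair, so we never have to locate the maximizing $D$.

We have $\dot F=-(\beta^2V+t)$, $\ddot F=\beta^2G-1$ and $\dot F(-\tau)=0$. Therefore
\begin{equation}\label{supp}
\beta^2V=|t|,\qquad \beta^2G\le1\qquad\text{on }\supp\mu .
\end{equation}
At the lowest point of the support, (\ref{EC}) becomes $\E C=\int V d\mu=\beta^{-2}\int\alpha\,dt$. Since $\E C\le\sqrt G$,
\begin{equation}\label{mass}
\int\alpha\,dt\le\beta .
\end{equation}
Two consequences of (\ref{id}) will be used; tests of this kind go back to Refs.~\onlinecite{Zhou,Lop,AC2}.

(I) On a gap, $F''''=\beta^2A$. At both ends $\dot F=0$ and $\ddot F\le0$. So $A$ cannot be positive throughout a gap.

(II) On an interval where $F$ is constant, $\alpha=P/2Q$ and $\dot\alpha=A/2Q$. So $A\ge0$ there.

\subsection{FRSB for an arbitrary operator}

\begin{theorem}\label{t1}
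Let $\max|\sigma|=1$, let $(D,\mu)$ be a stationary pair, and put $q_m=\max\supp\mu$.

(a) If $0<\beta^2q_m\le1/14$, then $\supp\mu=[0,q_m]$. The measure consists of a smooth density, positive for $0<q<q_m$, and an atom at $q_m$.

(b) Fix $\pi$, and suppose that $q_m\to0^+$ while $(\beta,D)\to(\beta_c,D_c)$. Then $\beta_cD_c=1$, and $x(q)/q\to\kappa^2/2D_c$ uniformly on $0<q<q_m$. Here $\kappa$ is the excess kurtosis of $\sigma$ under the weight $e^{\sigma^2/2D_c}\pi$.

(c) There is an absolute constant $q_*>0$ such that, for every $\pi$, $\supp\mu\supset[0,q_*]$ at all sufficiently large $\beta$.
\end{theorem}

Part (b) gives the bifurcation condition of Ref.~\onlinecite{STC}, and $c=2D_c/\kappa^2$. If $\kappa=0$, the linear law fails but FRSB persists.

\begin{proof}
The origin belongs to the support. Otherwise $\alpha=0$ on an initial interval, where $\dot G=P>0$. By (\ref{supp}), $\ddot F<0$ on it, although $\dot F$ vanishes at both ends.

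Let $C_*$ bound $u_{xx}$ up to time $t>-\tau$, and put $z=\alpha(t)C_*(t+\tau)$. The derivative of $X_t$ with respect to an increment of $W$ is at most $e^z$. Also $\E C'=0$, by reflection symmetry. The Gaussian Poincar\'e inequality therefore gives $P\le(t+\tau)e^{2z}\E C''^2$, so that
\begin{equation}\label{Poinc}
A\ge(1-12ze^{2z})\,\E C''^2>0\qquad\text{if }z\le1/14 .
\end{equation}
The inequality is strict because $u_{xx}$ is positive and integrable in $x$, and the law of $X_t$ has full support.

(a) We may take $C_*=1$, so (I) excludes all gaps. By (II), $\alpha=P/2Q$ below $q_m$. This function vanishes at the origin, has positive derivative, and is smooth by repeated use of It\^o's formula. If there were no atom at $q_m$, then $\dot F=\ddot F=\dot G=0$ and $A>0$ at that point. Then $F$ would exceed its maximum just to the right.

(b) On the support, $u$ converges with its derivatives to $\ln\int e^{\sigma x+\beta_c^2D_c\sigma^2/2}d\pi$, and $X\to0$. The condition $\E\sigma^2=D$ gives $C\to D_c$, and $\beta^2G=1$ gives $\beta_cD_c=1$. Moreover $C'\to0$ and $C''\to\kappa D_c^2$. Hence $P/(\beta^2q)\to\kappa^2D_c^4$ and $Q\to D_c^3$. Now use $x=P/2Q$.

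(c) Put $\gamma(q)=\beta x(q)$ and $\hat u(q,y)=\beta^{-1}u(t,\beta y)$. Then $\hat u$ solves (\ref{PDE}) in the time $q$, with $\gamma$ in place of $\alpha$. By (\ref{mass}), $\int\gamma\,dq\le1$. By convexity, $\gamma$ minimizes $\hat u(0,0)-\frac12\int q\gamma\,dq$.

The terminal value of $\hat u$ lies between $|y|-\eta(1+|y|)$ and $|y|$, where $\eta=1-\varphi(\beta)/\beta\to0$. We have $D\ge\int\sigma^2d\pi$, and $|X_0|$ stochastically dominates $|W_0|$ because the drift points outward. Hence $D\ge\E\varphi'(X_0)^2\to1$.

Replacing the terminal value by $|y|$ changes the functional by $O(\eta)$. For this terminal value, the control representation gives
\[
0\le\hat u(s,y)-|y|-\tfrac12\int_s^D\gamma\,dq\le\sqrt{D-s}.
\]
Thus the values of $\gamma$ on $[s,D]$ affect the functional only by $O(\sqrt{1-s})$. As in Ref.~\onlinecite{AC3}, it follows that every subsequential limit of $\gamma$ on $[0,1)$ minimizes the zero-temperature SK functional. By Theorem~1.3 of Ref.~\onlinecite{Chen}, this minimizer is strictly increasing on $[0,1)$. So every subinterval of $(0,1)$ meets $\supp\mu$ for large $\beta$.

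For $q\le3/4$ we have $\gamma\le5$ and $|\hat u_y|\le1$. The Duhamel formula for $\hat u_y$ and Gronwall's lemma then give $\hat u_{yy}\le K_0$ for $q\le1/2$, with $K_0\ge1$ absolute. Thus $z\le5K_0q$. Put $q_*=1/(140K_0)$. By (\ref{Poinc}) and (I), no gap ends below $2q_*$. The support contains $0$ and meets $(q_*,2q_*)$, so it contains $[0,q_*]$.
\end{proof}

The proof of (c) needs only that $\eta\to0$ and that $\int\sigma^2d\pi$ stays bounded below. It therefore applies uniformly to all $\pi$ with $|\sigma|$ close to $1$.

\section{Generalized SK model: gaps}

\begin{theorem}\label{t2}
For every $k\ge1$ and $\delta>0$ there is a finite-dimensional diagonal operator $U$ with reflection symmetry, and with eigenvalues of modulus in $[1-\delta,1]$, that has the following property. On an open interval of temperatures, the support of every Parisi measure of (\ref{H}) contains $[0,q_*]$ and has at least $k$ gaps.
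\end{theorem}

We give the modulus of the spin a fine structure, so that it rises in small steps as the local field grows. At overlaps close to $D$ the sign is already frozen, and each step acts as an independent spin in a uniformly distributed field. We tune this reduced system to its de Almeida--Thouless point. We then add rare steps that are resolved abruptly at $k$ prescribed times, and each of them opens a gap.

Separation of scales near the largest overlap is also the idea of Ref.~\onlinecite{AL}, where it is produced by multispin terms. The depletion of small fields used below is the pseudogap effect.\cite{SD} The abrupt resolution of a rare value is the all-or-nothing phenomenon of sparse estimation.\cite{BMR}

\subsection{Reduction to independent steps}

A \emph{step} is a finitely supported positive measure $\rho_j$ on the line with at least two atoms. Let $L_j$ be the diameter of its support. Take finitely many steps with intensities $n_j>0$, a number $a>0$, and a probability measure $\mu$ on $[-a,0]$ with distribution function $\alpha$.

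For each $j$, solve (\ref{PDE}) with terminal value $\ln\int e^{\xi x}d\rho_j(\xi)$, and start (\ref{X}) from $X_{-a}=x$. In the definitions of $V,G,P,Q,A$, replace $\E$ by $\sum_jn_j\int dx\,\E_x$. The integrals converge, since all derivatives of $u$ of order at least two decay exponentially in $x$. We call the first two results $\cV$ and $\cG$. The identities (\ref{id}) and (\ref{EC}) remain valid. Put $\cF(t)=\int_t^0(\cV+r)\,dr$.

We say that $(a,\mu)$ solves the \emph{reduced problem} if $\cV(-a)=a$ and $\cF$ is maximal on $S=\supp\mu\cup\{-a\}$. In that case (\ref{supp}), (I) and (II) hold for $S$, with $\beta^2$ replaced by $1$.

\begin{proposition}\label{p1}
Given steps and intensities, there are symmetric, finitely supported measures $\pi_\beta$, with $\max|\sigma|/\min|\sigma|\to1$ as $\beta\to\infty$, that have the following property. Every sequence of stationary pairs with $\beta\to\infty$ has a subsequence along which, for some solution of the reduced problem, $F\to\cF$ locally uniformly on $(-a,0]$, $\max F\to\max\cF$, and each point of $S$ is a limit of support points.
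\end{proposition}

\begin{proof}
The constants $K,c>0$ depend only on the steps and intensities. ``Negligible'' means smaller than every power of $1/\beta$.

\emph{Construction.} Shifting $\xi$, or multiplying $\rho_j$ by $e^{h\xi+h'}$, does not change $\cV$. So assume that $\rho_j$ lives on $[0,L_j]$ and has unit atoms at both ends. Put
\[
n=\sum_jn_j,\quad \ell=\beta^2/n,\quad R=\beta^{40},\quad\theta=\beta^{-20}.
\]
Choose a sequence of types $j(i)$, $i\in\mathbb Z$, such that type $j$ occurs $mn_j/n+O(1)$ times among any $m$ consecutive terms. For $|i|\ell\le R\beta^{3/2}$ define $h_i=i\ell$ and
\[
c_{i+1}=c_i+L_{j(i)},\qquad b_{i+1}=b_i-L_{j(i)}h_i,
\]
with $c_0=R$ and $b_0=0$. Let $\pi_+$ be the measure whose restriction to the block $[c_i,c_{i+1}]$ has Laplace transform
\[
e^{c_ix+b_i}\int e^{\xi(x-h_i)}d\rho_{j(i)}(\xi).
\]
Adjacent blocks agree at their common end. Let $\pi_\beta$ be the normalized sum of $\pi_+$ and its reflection. Then $|\sigma|=R(1+O(\beta^{-1/2}))$, so $R/2\le|\sigma|\le2R$. A subscript $+$ will refer to the model with spin measure $\pi_+$ and the same $\alpha$.

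Let $|y-h_i|\le2\ell/3+s$ with $s\ge0$; for an extreme block, allow also every $y$ beyond $h_i$. Consider an atom at distance $\Delta>0$ from block $i$. Under $e^{\sigma y}\pi_+$, its weight relative to the nearer end of the block is at most
\begin{equation}\label{wt}
K\exp(-c\ell\Delta^2+s\Delta).
\end{equation}
Indeed, it is reached through blocks whose $h$ lie at distances at least $\ell/3-s$, $4\ell/3-s,\dots$ from $y$. In particular,
\begin{equation}\label{slope}
\varphi_+''\le K,\qquad\varphi_+'(x+r)-\varphi_+'(x)\le K(1+r/\beta^2)
\end{equation}
for $r\ge0$.

\emph{A comparison.} Let a spin measure with solution $u_1$ be a restriction of one with solution $u$. Put $g=u-u_1$, and start both processes from $x$ at a time $t_1$. Let $\E_1$ refer to the restricted model. The equation for $g$ gives
\[
g(t_1,x)=\E_1\Big[g(0,X_0)+\tfrac12\int\alpha g_x^2dt\Big]\le\ln\E_1e^{g(0,X_0)} .
\]
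The inequality holds because $\alpha\le1$ makes $e^g$ a submartingale. By Girsanov's formula, the relative entropy of the two laws of $(X,\sigma)$ equals the middle expression with $\alpha^2$ in place of $\alpha$. It is thus at most $g(t_1,x)$. Now $\E(\sigma-M_t)^2$ is a least mean square error and $|\sigma|\le2R$. By Pinsker's inequality, its two values differ negligibly whenever $g(t_1,x)$ is negligible.

\emph{1. The field is spread out.} Until the end of the proof, define $a$ by $-a=\inf\{t:\alpha(t)>\theta\}$. This is a support point, and $a\le\beta/\theta\ll\tau$ by (\ref{mass}). Put $t_0=-a-\beta^6$ and $t_1=\min(0,-a+\theta)$. Since $V$ decreases, the inequality $F(-a-2\beta^6)\le F(-a)$ gives $\beta^2V(t_0)\le K(a+\beta^6)$.

On $[t_0,t_1]$ replace the drift $\alpha M_t$ by $\alpha M_{t_0}$. The relative entropy of this change is at most
\[
\tfrac12V(t_0)\int_{t_0}^{t_1}\alpha^2dt\le K\theta\beta^{10}=K\beta^{-10}.
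\]
Here we used $\alpha\le\theta$ before $-a$, and $|t|\alpha(t)\le\beta$. So $X_{t_1}$ is within $K\beta^{-5}$, in total variation, of a mixture of Gaussians of variance at least $\beta^6$.

Thus $|X_{t_1}|$ is equally close to a density $f$ whose variation, as a function on the line, is at most $K\beta^{-3}$. Also $\E|X_{t_1}|\le4\beta R$ by (\ref{mass}). Hence $f$ has mass $1-o(1)$ below $R\beta^{3/2}/2$.

We have $\varphi''(x)\ge\frac12\varphi_+''(|x|)$, and $\varphi_+''\ge c$ within distance $1$ of each $h_i$. If $t_1=0$, this would give $a\ge\beta^2V(0)\ge c$, although $a\le\theta$. Hence $t_1=-a+\theta<0$.

\emph{2. The sign is frozen.} Put $\Omega=\theta R/2$. For $t\ge-a$ we have $\alpha\ge\theta$, so $(R/2)\tanh\Omega x$ is a subsolution of the equation for $u_x$ on $x>0$. It lies below $\varphi'$. The outward drift is therefore at least $\Omega\tanh\Omega|x|$. By It\^o's formula, $\E\sech\Omega X_{t_1}\le e^{-\Omega^2\theta/2}=e^{-\Omega/4}$. So the event $|X_{t_1}|<1/8$ has negligible probability.

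Again because $\alpha\ge\theta$, the function $\theta^{-1}\ln(e^{\theta u_+(t,x)}+e^{\theta u_+(t,-x)})$ is a supersolution of (\ref{PDE}). It lies above $\varphi$ at $t=0$. This gives $u-u_+\le\theta^{-1}e^{-\theta Rx}$ for $x>0$. By the comparison and by symmetry, for $t\ge t_1$,
\begin{equation}\label{Vplus}
V(t)=\E\,v_+(t,|X_{t_1}|)+\text{negligible}.
\end{equation}
Here $v_+(t,x)=\E_x(\sigma-M_t)^2$ in the $+$ model started from $x$ at time $t_1$.

\emph{3. The time $a$ is bounded.} Write $w=\partial_xu_+$ and $B_t=\int_t^0\alpha\le\beta$. For any constant $e$, the function $w(t,x+eB_t)+e$ solves the same equation as $w$. Take $r\ge\beta^2$ and $e=K(1+r/\beta^2)$, so that $eB_t\le r/2$. Comparison and (\ref{slope}) give $w(t,x+r/2)\le w(t,x)+e$. So $w(t,\cdot)$ obeys the second bound in (\ref{slope}), with a larger $K$.

Let $\Psi(x)$ be the value of $X_0$ for the start $x$ and a fixed noise path. Since $w$ increases, $\Psi'\ge1$. By Gronwall's lemma, $\Psi(x+r)-\Psi(x)\le2r+K\beta$. Hence $\Xi=\varphi_+'\circ\Psi$ increases and satisfies
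\[
\Xi(x+r)-\Xi(x)\le K(1+r/\beta^2).
\]
Summing over cells of length $\beta^2$, we get $\int f(x-s)\,d\Xi(x)\le K\beta^{-2}$ for every $s$.

Let $\tilde\Xi$ correspond to an independent noise path, and let $Y$ be the largest difference between the two noise paths. The drift increases in $x$, so $\Xi(x-Y)\le\tilde\Xi(x)\le\Xi(x+Y)$. Also $\varphi_+''\circ\Psi\le\Xi'$ and $\E Y^2\le Ka$. Now
\[
v_+\le\Var_x\sigma=\E\,\varphi_+''(\Psi)+\tfrac12\E(\Xi-\tilde\Xi)^2 .
\]
The preceding bounds therefore give
\begin{gather*}
\sup_xv_+\le K(1+a/\beta^4),\\
\int fv_+\,dx\le K\beta^{-2}\big(1+\sqrt a+a/\beta^2\big).
\end{gather*}
By (\ref{Vplus}), $\beta^2V\le K(1+\sqrt a+a/\beta^2)$ on $[t_1,0]$. On $[-a,t_1]$ we have $\beta^2V\le a$. But $F(-a)\ge F(0)$ says that the mean of $\beta^2V$ over $[-a,0]$ is at least $a/2$. Hence $a\le K$.

\emph{4. The steps decouple.} Put $x_i=h_i-c_iB_{t_1}$. These points have spacing $\ell+O(1)$. Let $x_i$ be the one nearest to a start $x>0$, and restrict $\pi_+$ to block $i$. In the restricted model,
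\[
X_0=h_i+(x-x_i)+O(1)+W_0-W_{t_1}.
\]
By (\ref{wt}), $\E_1e^{g(0,X_0)}\le1+Ke^{-c\ell}$. After a Galilean shift, the restricted model is the step $j(i)$ started from $x-x_i$. Its mean square error is at most $Ke^{-c|x-x_i|}$.

Insert this in (\ref{Vplus}). We may replace $f(x)$ by $f(x_i)$ at a cost $O(\beta^{-3})$. The sum of $f(x_i)$ over the blocks of type $j$ is $(n_j+o(1))/\beta^2$. Thus $\beta^2V=\cV+o(1)$ uniformly on $[t_1,0]$, where $\cV$ is computed with the current $\alpha$ and initial time $t_1$.

Pass to a subsequence along which $a$ converges and $\alpha$ converges in $L^1$. The limit of $a$ is positive, since $a\ge\beta^2V(0)\ge c$. The layer $[-a,t_1]$ contributes at most $\theta a$ to $F$. This gives the stated convergence, and shows that $\cF$ is maximal on $S$. Finally, $\beta^2V(t_1)\le a$ gives $\cV(-a)\le a$. The maximum of $\cF$ at $-a$ gives the reverse inequality.
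\end{proof}

\subsection{Near the de Almeida--Thouless point}

\begin{proposition}\label{p2}
Take $\rho_0=\delta_{-1}+\delta_1$ with $n_0=\frac34(1+\varepsilon)$. Add $k$ steps with $L_j=O(\varepsilon^{-1/2})$ and $n_j=O(\varepsilon^{7/2})$. For any solution of the reduced problem, put $-b=\max S$ and $\omega=a-b$. Then, as $\varepsilon\to0^+$,
\begin{equation}\label{win}
\omega=\tfrac52\varepsilon+o(\varepsilon),\qquad b=\tfrac32+\tfrac14\varepsilon+o(\varepsilon),
\end{equation}
and $\alpha(-a+\omega r)\to\frac12$ locally uniformly on $0<r<1$.
\end{proposition}

\begin{proof}
The flow expands distances, so it maps Lebesgue measure to a density at most $1$. For step $j$ we have $\int u_{xx}dx=L_j$ and $u_{xx}\le L_j^2/4$. Hence the added steps contribute $O(\varepsilon^2)$ to $\cG$ and $O(\varepsilon^3)$ to $\cV(0)$. The two-noise argument above bounds the contribution of $\rho_0$ to $\cV$ by $K(1+\sqrt a)$. Since $\cV(-a)=a$, the time $a$ stays bounded.

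Consider first $\varepsilon=0$ without added steps. For $a=3/2$ and $\alpha\equiv1$ we have $\cV(-a)=\frac34\int\sech^2=a$ and
\[
\cG(-a+s)=\tfrac34e^{-s/2}\int\sech^3x\;\E\sech(x+\sqrt s\,Z)\,dx,
\]
with $Z$ standard Gaussian. This equals $1$ at $s=0$. It decreases strictly, because $\sech$ and $\sech^3$ have positive Fourier transforms. So we have a solution, and $\cF$ is maximal only at $-3/2$.

This solution is unique. Extend any solution to $t<-a$ by $\alpha=0$. There $\cG<\cG(-a)\le1$, since heat flow lowers $\int u_{xx}^2dx$. So $\cF$ stays below its maximum. For two solutions extended to a common interval, maximality gives $\int(\alpha_1-\alpha_0)(\cV_1-\cV_0)\,dt\ge0$. Strict convexity of $u$ in $\alpha$ makes this integral negative unless $\alpha_0=\alpha_1$.

By compactness, $a$ and $b$ tend to $3/2$ as $\varepsilon\to0$. On $[-b,0]$ we have $\alpha=1$, so $u_{xx}(-b,x)=\sech^2x$ for $\rho_0$. For this function,
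\[
\int C^2dx=\tfrac43,\qquad\int C'^2dx=\int C^3dx=\tfrac{16}{15}.
\]
Equation (\ref{PDE}) gives $\frac d{dt}\int C^2dx=\int(C'^2-\alpha C^3)\,dx$, which determines $\cG(-a)$. Equation (\ref{id}) then determines $\cG$ in the window. In the variable $r=(t+a)/\omega$,
\begin{multline*}
\cG-1=\varepsilon-\tfrac45\omega\int_0^1(1-\alpha)\,dr'\\
+\tfrac85\omega\int_0^r(\tfrac12-\alpha)\,dr'+o(\omega)+O(\varepsilon^2).
\end{multline*}
The condition $\cG(-a)\le1$ forces $\omega\ge\varepsilon$ for small $\varepsilon$.

Along a subsequence, $(\cF-\max\cF)/\omega^3$ thus converges in $C^2[0,1]$ to a function $y$ with $y'''=\frac85(\frac12-\alpha)$. We have $y=y'=0$ at both ends, and $y=0$ on the support of $d\alpha$. Integrating by parts twice gives $\int y''^2dr=-\frac85\int y\,d\alpha=0$. Therefore $\alpha\equiv\frac12$ and $\varepsilon/\omega\to\frac25$.

Finally, (\ref{EC}) at $t=-a$ reads
\[
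\sum_jn_jL_j=\int\cV\,d\mu=\int\alpha\,dt=b+\tfrac12\omega+o(\omega).
\]
The left side is $\frac32(1+\varepsilon)+O(\varepsilon^3)$, which gives $b$.
\end{proof}

\subsection{Opening the gaps}

Put $r_j=j/(k+1)$ for $1\le j\le k$. For a large parameter $\Lambda$ define
\[
\eta=e^{-\Lambda},\quad L=e^{\Lambda},\quad d_j=\sqrt{2\Lambda/r_j},
\]
and $\varrho_j=\delta_0+\eta\delta_{d_j}+\delta_L$. Draw $\zeta$ with probabilities $p_\zeta(h)\propto\varrho_j(\{\zeta\})e^{h\zeta}$ and observe $Y_r=r\zeta+W_r$, where now $W_0=0$. Let
\[
m_j(r)=\int dh\;\E\Var(\zeta\,|\,Y_r).
\]
This function is smooth and decreasing.

\begin{lemma}\label{l2}
For large $\Lambda$, $\int_0^1m_j\,dr\le2\eta d_j$. As $\Lambda\to\infty$, the ratio $m_j(r)/\eta d_j$ tends to $0$ for $r>r_j$, and has lower limit at least $1/3$ for $0<r<r_j$.
\end{lemma}

\begin{proof}
Write $d=d_j$. Let $f_\zeta$ be $p_\zeta$ times the density of $Y_r$ given $\zeta$. Then
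\[
m_j=\sum_{\zeta<\zeta'}(\zeta-\zeta')^2\iint\frac{f_\zeta f_{\zeta'}}{f_0+f_d+f_L}\,dy\,dh .
\]
For $0\le\chi\le1$, the integral over $y$ is at most
\[
p_\zeta^\chi\,p_{\zeta'}^{1-\chi}\exp[-\chi(1-\chi)r(\zeta-\zeta')^2/2].
\]
We have $p_0\le e^{-Lh}$, $p_L\le e^{Lh}$ and $p_d\le\eta\min(e^{dh},e^{-(L-d)h})$.

With $\chi=1/2$, the pairs containing $L$ contribute at most $KLe^{-rL^2/9}$. This is $o(\eta d)$, both at fixed $r>0$ and after integration over $r$.

With $\chi=0$, the pair $(0,d)$ contributes at most $(1+o(1))\eta d$. With $0<\chi<1/2$, it contributes at most
\[
K\eta d\exp\{\chi\Lambda[1-(1-\chi)r/r_j]\}.
\]
For $r>r_j$ and small $\chi$, this is $o(\eta d)$.

For $r<r_j$, restrict to $h\le0$, where $p_d\ge\eta e^{dh}/3$. Given $\zeta=d$,
\begin{gather*}
f_d/f_0\le\exp[-\Lambda(1-r/r_j)+dW_r],\\
f_L/f_0\le\exp[L(rd+W_r)-rL^2/2].
\end{gather*}
Both bounds tend to $0$ in probability. Hence the pair $(0,d)$ contributes at least $(1/3-o(1))\eta d$.
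\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
The parameters are chosen in this order: $\Lambda$ large, $\varepsilon$ small, $\beta$ large. Put
\[
\nu=\frac1{700k(2k+2)^4},\qquad\nu_j=\frac\nu{\eta d_j},
\]
and $\omega_\varepsilon=\frac52\varepsilon$, $b_\varepsilon=\frac32+\frac14\varepsilon$. In Proposition~\ref{p2}, take $n_j=\nu_j\omega_\varepsilon^{7/2}/4$ and define $\rho_j$ by
\[
\int e^{\xi x+b_\varepsilon\xi^2/2}d\rho_j(\xi)=\Big[\int e^{\zeta x/\sqrt{\omega_\varepsilon}-\zeta^2/2}d\varrho_j(\zeta)\Big]^2 .
\]

\emph{The function $A$.} For step $j$ we have $e^{u(-b,x)}=\int e^{\xi x+b\xi^2/2}d\rho_j$, and $(b-b_\varepsilon)\xi^2\to0$ by (\ref{win}). Use the variables $r=(t+a)/\omega$ and $\tilde x=x/\sqrt\omega$, which leave (\ref{PDE}) unchanged. Since $\alpha\to\frac12$, we obtain, with all $\tilde x$-derivatives,
\[
\tfrac12u\to\ln\int e^{\zeta\tilde x-r\zeta^2/2}d\varrho_j(\zeta).
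\]
The limiting diffusion started from $h$ is $h+Y_r$, and $\frac12u_{\tilde x\tilde x}$ becomes $\Var(\zeta\,|\,Y_r)$. So step $j$ contributes $-\omega^2(\nu_jm_j'+o(1))$ to $\cG$, and $-\nu_jm_j'''+o(1)$ to $A$.

For $C=\sech^2x$ we have $\int C''^2=\frac{64}{21}$, $\int CC'^2=\frac{64}{105}$ and $\int C^4=\frac{32}{35}$. The step $\rho_0$ thus contributes $\frac34\cdot\frac{16}{21}+o(1)$ to $A$. Altogether,
\begin{equation}\label{Ainf}
A\to A_\infty(r)=\tfrac47-\sum_j\nu_jm_j'''(r),
\end{equation}
uniformly on any set where $\alpha\to\frac12$ uniformly.

\emph{All gaps of $S$ are short.} Suppose that gaps converge to $(s_1,s_2)$, of length $l>0$ and midpoint $s$. On them $\alpha$ is constant and tends to $\frac12$. The function $(\cF-\max\cF)/\omega^4$ is nonpositive, vanishes with its derivative at the ends, and has fourth derivative $A$. Evaluate this boundary value problem at the midpoint and pass to the limit:
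\begin{multline*}
0\ge\frac47\cdot\frac{l^4}{384}+\sum_j\nu_j\Big[\frac l8\big(m_j(s_1)-m_j(s_2)\big)\\
-\frac12\int_{s_1}^sm_j\,dr+\frac12\int_s^{s_2}m_j\,dr\Big].
\end{multline*}
Each $m_j$ is positive and decreasing. Lemma~\ref{l2} then gives $l^4\le672k\nu$. So, for small $\varepsilon$, every gap is shorter than $1/(2k+2)$ in the variable $r$.

\emph{There is a gap near each $r_j$.} The function $\Theta=\frac27r^2-\sum_i\nu_im_i'$ is nonnegative, and $\Theta''=A_\infty$. Let $J$ be the interval of radius $1/(4k+4)$ about $r_j$. By Lemma~\ref{l2} and the monotonicity of the $m_i$, the integral $\int_J\Theta$ is bounded as $\Lambda\to\infty$.

If $\Theta$ were convex on $J$ for arbitrarily large $\Lambda$, it would be uniformly bounded on the middle half of $J$. But by Lemma~\ref{l2}, its integral over any fixed neighborhood of $r_j$ has lower limit at least $\nu/3$. So, for large $\Lambda$, $A_\infty<0$ on a subinterval of $J$.

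By (\ref{Ainf}) and (II), $\cF$ is not constant on this subinterval when $\varepsilon$ is small. Hence $\cF<\max\cF$ at some point of $J$. The $k$ points so found are at least $1/(2k+2)$ apart, so they lie in distinct gaps of $S$.

\emph{Return to the model.} We have shown that every solution of the reduced problem has $k+1$ points of $S$, separated by points where $\cF<\max\cF$. By Proposition~\ref{p1}, for large $\beta$ every stationary pair of $\pi_\beta$ has $k+1$ support points, separated by points where $F<\max F$.

This property is open, and limits of stationary pairs are stationary. By compactness, it survives small changes of $\beta$ and of the weights. We may therefore take the weights rational. Divide $\sigma$ by $\max|\sigma|$ and multiply $\beta$ by $\max\sigma^2$, which leaves the Gibbs measure unchanged. The eigenvalues now have modulus in $[1-\delta,1]$. The remark after Theorem~\ref{t1} gives the interval $[0,q_*]$.
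\end{proof}

\section{Conclusion}

Reflection symmetry controls the model (\ref{H}) at small overlaps. There it makes $u_{xxx}$ odd, and the Poincar\'e inequality excludes gaps. This yields FRSB for every operator at a continuous transition and at all sufficiently low temperatures.

At large overlaps the symmetry gives no such control. Once the sign of the spin is frozen, the fine structure of the spectrum of $U$ determines the hierarchy. Any number of gaps can then occur with pair interactions alone and with the same operator on every site.

Our operators have very large dimension, and their gaps are narrow and close to the largest overlap. We have not determined the smallest dimension that allows a gap. We have also not decided which $U$ have a continuous transition, or whether an interval at the origin is present at all intermediate temperatures of the glass phase.

\end{document}
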